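\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\e}{\mathbf{e}}

\title{A Short Proof of the Stembridge Equality for Skew Stable and Skew Dual Stable Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho=(n,n-1,\dots,1)$ and $\mu\subseteq\rho$. Abney-McPeek, An, and Ng extended the Stembridge equality $s_{\rho/\mu}=s_{\rho/\mu^T}$ to the skew stable Grothendieck polynomials $G_{\rho/\mu}$ and their duals $g_{\rho/\mu}$, using Littlewood--Richardson rules and Hopf algebra methods. We give an elementary proof of both extensions. They are immediate in one variable, and a single matrix identity for each family carries them to any number of variables. For $g$, this identity says that the probabilities of a random lattice path sum to $1$. For $G$, it is a telescoping product.
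\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the identities
\[
g_{\rho/\mu}=g_{\rho/\mu^T},\qquad G_{\rho/\mu}=G_{\rho/\mu^T},
\]
in which $\rho=(n,n-1,\dots,1)$ is a staircase and $\mu^T$ is the conjugate of $\mu$.

The \emph{stable Grothendieck polynomials} $G$ of Fomin and Kirillov \cite{FK} take over the role of the Schur polynomials in the $K$-theory of Grassmannians. Buch \cite{Buch} showed that they enumerate set-valued tableaux. The \emph{dual stable Grothendieck polynomials} $g$ of Lam and Pylyavskyy \cite{LP} enumerate reverse plane partitions.

For Schur polynomials, $s_{\rho/\mu}=s_{\rho/\mu^T}$ is the Stembridge equality \cite[Corollary 7.32]{RSW}. Its analogues for $g$ and $G$ were conjectured in \cite[Conjecture 6.2]{Alwaise} and proved by Abney-McPeek, An, and Ng \cite{AAN}. They settle the case $\mu=(k)$ with two Littlewood--Richardson rules of Buch, and reach general $\mu$ through skewing operators and two conjugation automorphisms. Hamaker, Morales, Pak, Serrano, and Williams \cite{HMPSW} later gave a combinatorial proof for $G$, together with a related theorem of Lewis and Marberg \cite{LM}, as an extension of their work on shifted insertion.

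The proof below needs none of these tools. It is an induction on the number of variables, and its only input beyond the definitions is that $g$ and $G$ are symmetric functions. It is closest in spirit to Hawkes's proof for Schur polynomials \cite{Hawkes}, which slides the copies of one letter to the outer edge of the staircase, where rows and columns cannot be told apart, and then slides them back. In place of the slides we use an \emph{inversion relation} between transfer matrices. Transfer matrices for $g$ and $G$ are standard (see \cite{FK,Buch,Yel}), and inversion relations between row and column vertex models for these polynomials were found by Gunna and Zinn-Justin \cite{GZJ}. Our contribution is the observation that such a relation reduces the Stembridge equality to one variable. We prove the two relations that we need directly.

\subsection{Outline of the paper}

Section 2 contains the definitions and the reduction to one variable, Lemma \ref{reduction}. In Section 3, we apply this lemma to reverse plane partitions.

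\begin{theorem}[\cite{AAN}]\label{small g}
If $\rho=(n,n-1,\dots,1)$ and $\mu\subseteq\rho$, then $g_{\rho/\mu}=g_{\rho/\mu^T}$.
\end{theorem}

In Section 4, we apply the same lemma to set-valued tableaux.

\begin{theorem}[\cite{AAN}]\label{big G}
If $\rho=(n,n-1,\dots,1)$ and $\mu\subseteq\rho$, then $G_{\rho/\mu}=G_{\rho/\mu^T}$.
\end{theorem}

Section 5 reproves the classical symmetry of $g$ and $G$, so that no step rests on a citation. A reader who accepts this symmetry can stop after Section 4.

\begin{remark}
The converses, also proved in \cite{AAN}, are visible in one variable $t$. Suppose that a partition $\lambda$ satisfies either identity in place of $\rho$ for all $\mu\subseteq\lambda$, where the polynomial of $\lambda/\nu$ is taken to be $0$ if $\nu\not\subseteq\lambda$. The choice $\mu=\lambda$ gives $\lambda=\lambda^T$. If $\lambda$ had a repeated part, then some $\lambda/\mu$ would be a vertical domino and $\lambda/\mu^T$ a horizontal one. These give $t\ne t^2$ for $g$, and $0\ne t^2$ for $G$. So $\lambda$ is self-conjugate with distinct parts, which makes it a staircase.
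\end{remark}

\section{Preliminaries}

\subsection{Partitions and Diagrams}

We identify a partition with its Young diagram, and write $(i,j)$ for the box in the $i$th row from the top and the $j$th column from the left. Let $r(\lambda/\mu)$ and $c(\lambda/\mu)$ be the numbers of nonempty rows and columns of $\lambda/\mu$. From now on, $n\ge1$ and $\rho=(n,n-1,\dots,1)$ are fixed, and all partitions are contained in $\rho$. Apart from $\rho=\rho^T$, we use just one property of the staircase.

\begin{lemma}\label{corners}
For every $\mu\subseteq\rho$, we have $c(\rho/\mu)=c(\rho/\mu^T)$.
\end{lemma}

\begin{proof}
A row or column of $\rho$ meets $\rho/\mu$ exactly when its last box lies outside $\mu$. The last boxes of the rows and the last boxes of the columns are the same $n$ boxes, namely those with $i+j=n+1$. Hence $c(\rho/\mu)=r(\rho/\mu)=c(\rho/\mu^T)$.
\end{proof}

\subsection{Stable and Dual Stable Grothendieck Polynomials}

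\begin{definition}
A \emph{reverse plane partition} $\pi$ of shape $\lambda/\mu$ places a positive integer in each box so that rows and columns weakly increase. If $k$ occurs in $w_k(\pi)$ columns of $\pi$, then
\[
g_{\lambda/\mu}=\sum_{\pi}\prod_k x_k^{w_k(\pi)}.
\]
\end{definition}

\begin{definition}
A \emph{set-valued tableau} $T$ of shape $\lambda/\mu$ places a finite nonempty set of positive integers in each box. Every entry of a box must be at least as large as all entries of its left neighbor, and larger than all entries of its upper neighbor. If $T$ has $|T|$ entries in total and $x^T$ is the product of $x_k$ over all its entries $k$, then
\[
G_{\lambda/\mu}=\sum_T(-1)^{|T|-|\lambda/\mu|}x^T.
\]
\end{definition}

Allowing only the entries $1,\dots,m$ gives polynomials in $x_1,\dots,x_m$. Each monomial involves finitely many variables, so it is enough to prove our theorems for these polynomials. We use the following basic fact, which holds for all skew shapes \cite{LP,FK,Buch}.

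\begin{theorem}\label{symmetry}
The polynomials $g_{\rho/\mu}(x_1,\dots,x_m)$ and $G_{\rho/\mu}(x_1,\dots,x_m)$ are symmetric in $x_1,\dots,x_m$.
\end{theorem}

\subsection{Transfer Matrices}

Our column vectors and square matrices are indexed by the subpartitions of $\rho$, and their entries are rational functions. Let $\e$ be the standard basis vector indexed by $\rho$. Let $P$ be the permutation matrix of conjugation, so that $(Pf)_\mu=f_{\mu^T}$, $P^2=I$, and $P\e=\e$. For a matrix $M$, put $M^*=PMP$. Its $(\mu,\nu)$ entry is the $(\mu^T,\nu^T)$ entry of $M$.

\begin{lemma}\label{reduction}
Let $M(t)$ be a matrix of polynomials in $t$, and set $F(x_1,\dots,x_m)=M(x_1)\cdots M(x_m)\,\e$. Assume the following.
\begin{enumerate}
\item[\textup{(a)}] For every $m$, the vector $F(x_1,\dots,x_m)$ is symmetric in $x_1,\dots,x_m$.
\item[\textup{(b)}] In one variable, $PF(t)=F(t)$.
\item[\textup{(c)}] For some rational function $\bar t$ of $t$ and some constant $a$ with $M(a)$ invertible,
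\[
M(\bar t\,)\,M^*(t)=M(a).
\]
\end{enumerate}
Then $PF(x_1,\dots,x_m)=F(x_1,\dots,x_m)$ for every $m$.
\end{lemma}

\begin{proof}
For $m=0$ this is $P\e=\e$. Suppose that $PF(x)=F(x)$ for $x=(x_1,\dots,x_m)$, and let $t$ be a new variable. Then $PF(t,x)=M^*(t)PF(x)=M^*(t)F(x)$, so (c) gives
\[
M(\bar t\,)\,PF(t,x)=F(a,x).
\]
Next, (b) says that $M(t)\e=M^*(t)\e$, so (c) gives $F(\bar t,t)=F(a)$. Multiplying by $M(x_1)\cdots M(x_m)$ yields $F(x,\bar t,t)=F(x,a)$, and by (a),
\[
M(\bar t\,)\,F(t,x)=F(\bar t,t,x)=F(a,x).
\]
Since $M(\bar t\,)$ is invertible by (c), the two displays show that $PF(t,x)=F(t,x)$.
\end{proof}

\section{Proof for Dual Stable Grothendieck Polynomials}

\subsection{Proof for One Variable}

The only reverse plane partition with entries in $\{1\}$ has weight $t^{c(\rho/\mu)}$. By Lemma \ref{corners},
\begin{equation}\label{g one}
g_{\rho/\mu}(t)=g_{\rho/\mu^T}(t).
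\end{equation}

\subsection{Proof for All Variables}

Let $C(t)$ have $(\mu,\nu)$ entry $t^{c(\nu/\mu)}$ if $\mu\subseteq\nu$, and $0$ otherwise. The matrix $C^*(t)$ is the same with $r$ in place of $c$. A reverse plane partition of shape $\rho/\mu$ with entries at most $m$ is a chain $\mu=\nu^0\subseteq\dots\subseteq\nu^m=\rho$, where $\nu^k/\nu^{k-1}$ consists of the boxes containing $k$. Therefore
\begin{equation}\label{g transfer}
g_{\rho/\mu}(x_1,\dots,x_m)=\bigl(C(x_1)\cdots C(x_m)\,\e\bigr)_\mu.
\end{equation}

\begin{lemma}\label{g inversion}
We have $C(1-t)\,C^*(t)=C(1)$. That is, for all $\mu\subseteq\lambda$,
\[
\sum_{\mu\subseteq\nu\subseteq\lambda}(1-t)^{c(\nu/\mu)}\,t^{r(\lambda/\nu)}=1.
\]
\end{lemma}

\begin{proof}
Both sides are polynomials, so we may take $0<t<1$. Draw the diagrams in an $n\times n$ square, and identify each partition with its boundary, a path of north and east steps from the southwest corner of the square to the northeast corner. The sum runs over the paths $\nu$ that stay weakly between $\mu$ and $\lambda$.

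Grow such a path at random. Both steps are available at a point exactly when that point is the southwest corner of a box of $\lambda/\mu$. In this case, make a \emph{free} step: north with probability $t$, and east with probability $1-t$. At any other point before the end, take the one available step.

The east step of $\nu$ in a given column is free exactly when the box just above it lies in $\lambda/\mu$, that is, when this column meets $\nu/\mu$. The north step in a given row is free exactly when the box just to its right lies in $\lambda/\mu$, that is, when this row meets $\lambda/\nu$. So the path $\nu$ has probability $(1-t)^{c(\nu/\mu)}t^{r(\lambda/\nu)}$, and these probabilities sum to $1$.
\end{proof}

\begin{example}
For $\mu=\emptyset$ and $\lambda=(2,1)$, the partitions $\nu=\emptyset,(1),(2),(1,1),(2,1)$ give
\[
t^2+(1-t)t^2+(1-t)^2t+(1-t)t+(1-t)^2=1.
\]
\end{example}

Lemma \ref{g inversion} can also be read as the classical evaluation of the Tutte polynomial on the curve $(x-1)(y-1)=1$, applied to the lattice path matroids of \cite{BMN}.

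\begin{proof}[Proof of Theorem \ref{small g}]
Apply Lemma \ref{reduction} with $M=C$, $\bar t=1-t$, and $a=1$. By \eqref{g transfer}, the entries of $F$ are the polynomials $g_{\rho/\mu}$. Condition (a) is Theorem \ref{symmetry}, and (b) is \eqref{g one}. Condition (c) is Lemma \ref{g inversion}, where $C(1)$ is invertible because it is unitriangular.
\end{proof}

\section{Proof for Stable Grothendieck Polynomials}

\subsection{Proof for One Variable}

With entries in $\{1\}$, there is one set-valued tableau if no column has two boxes, and there is none otherwise. Thus $G_{\rho/\mu}(t)$ is $t^{|\rho/\mu|}$ if $c(\rho/\mu)=|\rho/\mu|$, and is $0$ otherwise. By Lemma \ref{corners},
\begin{equation}\label{G one}
G_{\rho/\mu}(t)=G_{\rho/\mu^T}(t).
\end{equation}

\subsection{Proof for All Variables}

The box $(i,j)$ lies on \emph{diagonal} $j-i$. A box $b$ of $\rho/\nu$ is \emph{addable} to $\nu$ if $\nu+b:=\nu\cup\{b\}$ is a partition. Each diagonal has at most one addable box. Adapting the diagonal operators of \cite{Buch}, we define matrices $U_d$ for $-n<d<n$ by
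\[
(U_df)_\nu=
\begin{cases}
f_{\nu+b}-f_\nu&\text{if $\nu$ has an addable box $b$ on diagonal $d$,}\\
0&\text{otherwise,}
\end{cases}
\]
and set
\[
H_d(t)=I+tU_d,\qquad A(t)=H_{1-n}(t)H_{2-n}(t)\cdots H_{n-1}(t).
\]

\begin{lemma}\label{G transfer}
We have $G_{\rho/\mu}(x_1,\dots,x_m)=\bigl(A(x_1)\cdots A(x_m)\,\e\bigr)_\mu$.
\end{lemma}

\begin{proof}
Give the factor $H_d(x_k)$ the label $(k,d)$, so that the factors appear from left to right in lexicographic order of their labels. Expanding the product amounts to the following procedure. Start with $\nu=\mu$ and go through the labels $(k,d)$ in order. If $\nu$ has no addable box on diagonal $d$, do nothing. If it has one, say $b$, then $(H_d(x_k)f)_\nu=f_\nu-x_kf_\nu+x_kf_{\nu+b}$, and we choose one of three options:
\begin{itemize}
\item do nothing, with weight $1$;
\item write $k$ in $b$, with weight $-x_k$;
\item write $k$ in $b$ and replace $\nu$ by $\nu+b$, with weight $x_k$.
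\end{itemize}
The right side of the lemma is the total weight of the runs that end with $\nu=\rho$.

Now give an entry $k$ on diagonal $d$ the label $(k,d)$ as well. The left and upper neighbors of its box lie on diagonals $d-1$ and $d+1$, respectively. So a filling of $\rho/\mu$ by nonempty sets is a set-valued tableau exactly when the labels in each box come after all labels in its left and upper neighbors. This is what the procedure enforces, since a box becomes addable exactly when these neighbors have joined $\nu$. Hence each run ending at $\rho$ produces a set-valued tableau $T$. Conversely, each $T$ comes from exactly one run, which uses the third option for the largest entry of each box and the second option for all other entries. The weight of this run is $(-1)^{|T|-|\rho/\mu|}x^T$.
\end{proof}

\begin{example}
The entries of the tableau
\[
\ytableausetup{boxsize=2em}
\begin{ytableau}
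1 & 1,2\\
2
\end{ytableau}
\]
are written at the labels $(1,0),(1,1),(2,-1),(2,1)$, with weights $x_1,-x_1,x_2,x_2$.
\end{example}

\begin{lemma}\label{G inversion}
If $\bar t=t/(t-1)$, then $A(\bar t\,)\,A^*(t)=I$.
\end{lemma}

\begin{proof}
If $b$ is addable to $\nu$, then $\nu+b$ has no addable box on the diagonal of $b$. It follows that $U_d^2=-U_d$, so
\begin{equation}\label{merge}
H_d(x)H_d(y)=H_d(x+y-xy).
\end{equation}
In particular, $H_d(\bar t\,)H_d(t)=I$. Conjugation exchanges the diagonals $d$ and $-d$, so $U_d^*=U_{-d}$. Therefore
\[
A(\bar t\,)\,A^*(t)=H_{1-n}(\bar t\,)\cdots H_{n-1}(\bar t\,)\,H_{n-1}(t)\cdots H_{1-n}(t),
\]
and the factors cancel in pairs from the middle outward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big G}]
Apply Lemma \ref{reduction} with $M=A$, $\bar t=t/(t-1)$, and $a=0$. By Lemma \ref{G transfer}, the entries of $F$ are the polynomials $G_{\rho/\mu}$. Condition (a) is Theorem \ref{symmetry}, and (b) is \eqref{G one}. Condition (c) is Lemma \ref{G inversion}, since $A(0)=I$.
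\end{proof}

\section{Proof of Symmetry}

For completeness, we prove the well-known Theorem \ref{symmetry}. By \eqref{g transfer} and Lemma \ref{G transfer}, it follows from the next two lemmas. The first uses the standard inclusion--exclusion for lattice paths between two boundaries; see \cite{ER} for a bijective proof. The second is the Yang--Baxter argument of Fomin--Stanley \cite{FS} and Fomin--Kirillov \cite{FK}.

\begin{lemma}
We have $C(x)C(y)=C(y)C(x)$.
\end{lemma}

\begin{proof}
Let $\mu\subseteq\lambda$ have column lengths $\alpha_1\ge\dots\ge\alpha_n$ and $\beta_1\ge\dots\ge\beta_n$. Write $[S]$ for $1$ if $S$ is true and $0$ if not. The $(\mu,\lambda)$ entry of $C(x)C(y)$ is
\[
\sum_{v}\ \prod_{j=1}^{n}x^{[v_j>\alpha_j]}y^{[v_j<\beta_j]}\ \prod_{j=1}^{n-1}\bigl(1-[v_j<v_{j+1}]\bigr),
\]
summed over all integer sequences $v$ with $\alpha_j\le v_j\le\beta_j$. Expand the last product. Each term cuts $\{1,\dots,n\}$ into intervals on which $v$ must strictly increase, and the sum over $v$ then factors over these intervals. Since $\alpha$ and $\beta$ weakly decrease, the interval $\{p,\dots,q\}$ contributes
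\[
(xy)^{q-p}\sum_{\alpha_p\le v_p<\dots<v_q\le\beta_q}x^{[v_p>\alpha_p]}y^{[v_q<\beta_q]}.
\]
Reflecting the set $\{v_p,\dots,v_q\}$ by $u\mapsto\alpha_p+\beta_q-u$ shows that this is symmetric in $x$ and $y$.
\end{proof}

\begin{lemma}
We have $A(x)A(y)=A(y)A(x)$.
\end{lemma}

\begin{proof}
Adding a box affects addability only on its own diagonal and the two adjacent ones, so $U_d$ and $U_{d'}$ commute when $|d-d'|\ge2$. Also, $U_dU_{d\pm1}U_d=0$. Indeed, if $(i,j)$ is addable on diagonal $d$, then nothing is addable on diagonal $d\pm1$ until $(i,j)$ is added. After that, nothing is addable on diagonal $d$ until both $(i,j+1)$ and $(i+1,j)$ are added, and $U_{d\pm1}$ adds at most one of them.

Put $z=x+y-xy$. These relations and \eqref{merge} give
\[
H_d(x)H_{d+1}(z)H_d(y)=H_{d+1}(y)H_d(z)H_{d+1}(x),
\]
as both sides equal $I+z(U_d+U_{d+1}+xU_dU_{d+1}+yU_{d+1}U_d)$. By \eqref{merge},
\[
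A(x)A^*(y)=H_{1-n}(x)\cdots H_{n-2}(x)\,H_{n-1}(z)\,H_{n-2}(y)\cdots H_{1-n}(y).
\]
Apply the previous identity to the three middle factors, and move $H_{n-1}(y)$ to the far left and $H_{n-1}(x)$ to the far right. Repeating this for the remaining diagonals, we reach
\[
H_{n-1}(y)\cdots H_{2-n}(y)\,H_{1-n}(z)\,H_{2-n}(x)\cdots H_{n-1}(x)=A^*(y)A(x).
\]
By Lemma \ref{G inversion}, $A(x)$ therefore commutes with $A^*(y)^{-1}=A(\bar y)$. Since $y\mapsto\bar y$ is an involution, it commutes with $A(y)$.
\end{proof}

\end{document}
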